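# Coarse Smith theory without tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambleton and Savin proved a coarse Smith theorem for tame actions of finite $p$-groups on proper spaces of finite asymptotic dimension. We remove tameness and properness, weaken the dimension hypothesis, and show that the coarse homology of all the fixed sets is modelled by one real representation. On uniformly acyclic spaces of finite dimension, we prove that tameness is automatic. Bounded fixed sets in coarse Poincaré duality spaces are again coarse Poincaré duality spaces. Consequently, every finite $p$-subgroup of $\mathrm{QI}(\mathbb R^n)$ embeds in $O(n)$. Finally, all coarse actions of a finite group on Euclidean spaces are tame if and only if the group has prime power order.

## 1. Introduction

Fix a prime $p$. All coefficients are in $\mathbb F=\mathbb F_p$. We write $HC_*$ for coarse homology. A *coarse $n$-sphere* is a metric space with the coarse homology of $\mathbb R^n$, namely $\mathbb F$ in degree $n$ and zero elsewhere.

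Let $\operatorname{Coarse}(X)$ be the group of coarse self-equivalences of $X$ modulo closeness. For geodesic $X$ this is the quasi-isometry group $\mathrm{QI}(X)$. A *coarse action* of a finite group $G$ is a homomorphism $G\to\operatorname{Coarse}(X)$. Choose representatives, and for $H\le G$ put
$$X^H_k=\{x: d(x,hx)\le k\text{ for all }h\in H\},\qquad HC_*(X^{[H]})=\varinjlim_k HC_*(X^H_k).$$
The *bounded fixed set* $X^H_{bd}$ exists if some $X^H_{k_0}$ is coarsely dense in every $X^H_k$ with $k\ge k_0$. In that case $X^H_{bd}:=X^H_{k_0}$, and $HC_*(X^{[H]})=HC_*(X^H_{bd})$. The action is *tame* if $X^H_{bd}$ exists for all $H$. These notions come from [HS].

### Previous results

The best coarse Smith theorem I know of is that of Hambleton and Savin.

> **Theorem [HS, Theorem A].** Let $X$ be a proper geodesic coarse $n$-sphere of finite asymptotic dimension. If a finite $p$-group $G$ acts tamely by isometries, then $X^G_{bd}$ is a coarse $r$-sphere with $0\le r\le n$. If $p$ is odd, then $n-r$ is even.

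They also treat tame quasi-actions on proper "$G$-finitistic" spaces, which again have finite asymptotic dimension. They prove tameness for isometric actions on proper CAT(0) spaces and for finite subgroups of groups acting properly and coboundedly. They ask for a geometric condition on $X$ that makes every finite group of quasi-isometries tame [HS, §4].

There are several related results.

- Bunke and Caputi [BC] prove localization theorems of Segal type, for actual fixed points.
- Farrell and Lafont [FL] show that the fixed subgroup of a finite $p$-group acting on a *hyperbolic* integral Poincaré duality group is a Poincaré duality group over $\mathbb F_p$.
- Sankaran [Sa] shows that nontrivial torsion elements of $\mathrm{QI}(\mathbb R)$ have order two.

### New results

In §2 we define a chain-level dimension $\operatorname{cdim}_p$. It satisfies $\operatorname{cdim}_pX\le\operatorname{asdim}X$, and $\operatorname{cdim}_p\Lambda\le\operatorname{cd}_{\mathbb F}\Lambda$ for countable groups $\Lambda$. Its finiteness is strictly weaker than finite asymptotic dimension, as the fundamental groups of Sapir's closed aspherical manifolds show [Sap].

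**Theorem A.** Let a finite $p$-group $G$ act coarsely on a metric space $X$ with $\operatorname{cdim}_pX<\infty$.

1. For every $j$, $\ \sum_{i\ge j}\dim HC_i(X^{[G]})\le\sum_{i\ge j}\dim HC_i(X)$.
2. If $X$ is a coarse $n$-sphere, there is an $n$-dimensional real representation $V$ of $G$ such that $HC_*(X^{[H]})\cong HC_*(V^H)$ for every $H\le G$.

Part 2 contains Theorems A and B of [HS].

Write $A^{+s}$ for the union of the closed $s$-balls centred in $A$, and $P_r$ for the Rips complex. Call $X$ *uniformly acyclic* if for all $q,r$ there is $r'\ge r$ with the following property. For every $R$ there is $R'$ such that
$$\tilde H_q(P_r(A))\longrightarrow\tilde H_q(P_{r'}(A^{+R'}))$$
is zero for every nonempty $A\subset X$ of diameter at most $R$.

**Theorem B.** If $X$ is uniformly acyclic and $\operatorname{cdim}_pX<\infty$, then every coarse action of a finite $p$-group on $X$ is tame. The bounded fixed sets are uniformly acyclic.

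The next theorem concerns the coarse $PD_n$ spaces of Kapovich and Kleiner [KK], taken over $\mathbb F$ and recalled in §6. Examples are $\mathbb R^n$, universal covers of closed aspherical $n$-manifolds, and $PD_n$ groups over $\mathbb F$.

**Theorem C.** Let a finite $p$-group $G$ act coarsely on a coarse $PD_n$ space $X$. The action is tame, and there is an $n$-dimensional real representation $V$ such that:

1. $X^H_{bd}$ is a coarse $PD_{\dim V^H}$ space for every $H\le G$;
2. $V$ has the same kernel as $G\to\operatorname{Coarse}(X)$.

The restriction to $p$-groups in Theorem B is sharp, even for Euclidean space.

**Theorem D.** A finite group has prime power order if and only if all its coarse actions on all Euclidean spaces are tame. Every other finite group has a non-tame action by bi-Lipschitz homeomorphisms on some $\mathbb R^n$.

Theorem C has the following consequences.

**Corollary 1.** If $X$ is a coarse $PD_n$ space, every finite $p$-subgroup of $\operatorname{Coarse}(X)$ embeds in $O(n)$. In particular, $\mathrm{QI}(\mathbb R^m)$ embeds in $\mathrm{QI}(\mathbb R^n)$ if and only if $m\le n$.

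**Corollary 2.** If a finite $p$-group $G$ acts by automorphisms on a $PD_n$ group $\Lambda$ over $\mathbb F_p$, then $\Lambda^G$ is a $PD_r$ group over $\mathbb F_p$ with $r\le n$. If $p$ is odd, then $n-r$ is even.

**Corollary 3.** Let $m\ge3$ and $n<m$, and let $X$ be a coarse $PD_n$ space over $\mathbb F_2$. Every homomorphism from $\mathrm{SAut}(F_m)$ or $SL_m(\mathbb Z)$ to $\operatorname{Coarse}(X)$ is trivial.

Corollary 2 removes hyperbolicity from the theorem of [FL]. Corollary 3 is a coarse version of a theorem of Bridson and Vogtmann [BV].

## 2. Complexes and dimension

For $A\subset X$, let $K(A)$ be the order complex of the poset of nonempty finite subsets of $A$, and put $K=K(X)$. A simplex $\sigma=(B_0\subsetneq\dots\subsetneq B_q)$ has *support* $|\sigma|=B_q$.

For a subcomplex $L\subset K$, put $L(A)=L\cap K(A)$. Let $L_r$ consist of the simplices of $L$ whose support has diameter at most $r$. Thus $K_r(A)$ is the barycentric subdivision of $P_r(A)$.

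We write $C(L)$ for finite simplicial chains. A chain is *locally finite* if each bounded set meets the supports of only finitely many of its simplices. Put
$$\mathcal C(L)=\varinjlim_r C^{lf}(L_r),\qquad HC_*(X)=H_*(\mathcal C(K)).$$
For proper spaces this is the usual coarse homology.

We use the acyclic carrier theorem and two elementary facts.

- Order-preserving maps $f,f'$ with $f(B)\subset f'(B)$ are chain homotopic by a prism operator. Its value on $\sigma$ is supported in $f'(|\sigma|)$.
- A linear map sending each $\sigma$ into $C(K(|\sigma|^{+s}))$, for a fixed $s$, extends to locally finite chains.

**Definition.** We say $\operatorname{cdim}_pX\le d$ if for every $r$ there are $s$ and an augmentation-preserving chain map $\varphi\colon C(K_r)\to C(K)$ that vanishes in degrees $>d$ and satisfies $\varphi(\sigma)\in C(K(|\sigma|^{+s}))$.

This is in the spirit of Margolis's coarse cohomological dimension [M2].

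**Lemma 2.1.**

1. $\operatorname{cdim}_pX\le\operatorname{asdim}X$.
2. If $Y$ coarsely embeds in $X$, then $\operatorname{cdim}_pY\le\operatorname{cdim}_pX$.
3. A countable group $\Lambda$ with a proper left-invariant metric has $\operatorname{cdim}_p\Lambda\le\operatorname{cd}_{\mathbb F}\Lambda$.

*Proof.* (1) Suppose $\operatorname{asdim}X\le d$. Take a uniformly bounded cover of multiplicity at most $d+1$ such that every set of diameter at most $r$ lies in a member. Choose a point $x_U$ in each member $U$. The map $B\mapsto\{x_U:B\subset U\}$ reverses inclusions, so it is a simplicial map $K_r\to K$. It moves supports a bounded distance, and its image has dimension at most $d$.

(2) We may regard $Y$ as a subspace, since the definition transports along coarse equivalences. Restrict $\varphi$ to $K_r(Y)$ and compose with a retraction $Y^{+s}\to Y$ that moves points by at most $s$.

(3) If $\operatorname{cd}_{\mathbb F}\Lambda=d<\infty$, then $\Lambda$ has no $p$-torsion. Hence $C(K)$ is a projective $\mathbb F\Lambda$-resolution of $\mathbb F$. Map it to a projective resolution of length $d$ and back. The composite is equivariant, and $K_r$ has finitely many orbits of simplices, so a suitable $s$ exists. ∎

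The groups $HC_*(X^{[H]})$, tameness, and the coarse types of bounded fixed sets are preserved by coarse equivalences that commute with the actions up to closeness. The following variant of a construction of Kleiner and Leeb [KL] therefore lets us assume that actions are isometric.

**Lemma 2.2.** Every coarse action of a finite group is equivalent to an isometric action on a space $X'$ with integer-valued metric. If the balls of each radius in $X$ have uniformly bounded cardinality, the same holds in $X'$.

*Proof.* Choose representatives $\phi_g$. For distinct points of $X'=G\times X$ put
$$d'((g,x),(h,y))=1+\Big\lceil\max_{a\in G}d(\phi_{ag}x,\phi_{ah}y)\Big\rceil.$$
Left multiplication on the first factor is isometric. Since $\phi_{ag}$ is close to $\phi_a\phi_g$, the map $(g,x)\mapsto\phi_gx$ is a coarse equivalence that commutes with the actions up to closeness. Under the last hypothesis it is uniformly finite-to-one, which gives the last assertion. ∎

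Let $G$ act isometrically. The fixed subcomplex $K^H$ is the order complex of the nonempty finite $H$-invariant sets. If $A$ is nonempty and $H$-invariant, then $K^H(A)$ is contractible: use $B\subset B\cup O\supset O$ for an $H$-orbit $O\subset A$.

Put $\mathcal C^H=\mathcal C(K^H)$. We have $K^H_r\subset K_r(X^H_r)$. Conversely, $B\mapsto HB$ sends $K_r(X^H_k)$ into $K^H_{r+2k}$, fixes $K^H$, and satisfies $B\subset HB$. So inclusion induces an isomorphism
$$H_*(\mathcal C^H)\cong HC_*(X^{[H]}).\tag{2.1}$$

## 3. A controlled localization theorem

For a finite group $\Gamma$, let $W$ be a free $\mathbb F\Gamma$-resolution of $\mathbb F$, of finite rank in each degree, with $W_0=\mathbb F\Gamma$. For a complex $E$ of $\mathbb F\Gamma$-modules put $H^\Gamma_*(E)=H_*(W\otimes_\Gamma E)$.

**Proposition 3.1.** Let a finite group $G$ act isometrically on $X$, with $\operatorname{cdim}_pX\le d$. For $N\lhd G$ put
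$$\Gamma=G/N,\qquad L=K^N,\qquad S=\bigcup_{N\subsetneq H\le G}K^H.$$

1. $H^\Gamma_q(\mathcal C(L)/\mathcal C(S))=0$ for $q>d|\Gamma|$.
2. For every $r$ there is $t\ge r$ such that, for all $G$-invariant $A\subset X$ and all $q>d|\Gamma|$, the following map is zero:
$$H^\Gamma_q\big(C(L_r(A),S_r(A))\big)\longrightarrow H^\Gamma_q\big(C(L_t(A^{+t}),S_t(A^{+t}))\big).$$

The dimension hypothesis is not equivariant. We make it equivariant by tensor induction, the device in Serre's theorem on the cohomological dimension of finite extensions [Br, VIII.3].

*Proof.* Fix $r$. Restrict the map in the definition of $\operatorname{cdim}_p$ to $L_r$ and follow it by $B\mapsto NB$. This gives an augmentation-preserving chain map $\varphi\colon C(L_r)\to C(L)$, zero in degrees $>d$, with $\varphi(\sigma)\in C(L(|\sigma|^{+s}))$.

*Step 1: an equivariant map vanishing in high degrees.* Let $T=\bigotimes_{\gamma\in\Gamma}C(L)$. The group $\Gamma$ acts only by permuting factors, with Koszul signs: the $\gamma$-th factor of $a\tau$ is the $\gamma a$-th factor of $\tau$.

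For a basis tensor $\tau=\bigotimes\sigma_\gamma$, put $|\tau|=\bigcup_\gamma\gamma^{-1}|\sigma_\gamma|$. Then $|a\tau|=a|\tau|$. For nonempty $N$-invariant $A$, the tensors with $|\tau|\subset A$ span the acyclic complex
$$T(A)=\bigotimes_\gamma C(L(\gamma A)).$$
We construct three equivariant augmentation-preserving chain maps.

First, $W\otimes C(L_r)$ is free under the diagonal action. The acyclic carrier theorem gives $\Delta\colon W\otimes C(L_r)\to\bigotimes_\gamma C(L_r)$ with $\Delta(w\otimes\sigma)\in T(|\sigma|)$.

Second, $\Phi=\bigotimes_\gamma\varphi$ sends $T(|\sigma|)$ into $T(|\sigma|^{+s})$ and vanishes in degrees $>d|\Gamma|$.

Third, if $A$ is finite, nonempty and $N$-invariant, then $L(A)$ is a cone with apex $A$. Let $c_A$ be the cone contraction of its augmented chain complex. Starting with the identity in degree $-1$, define $m\colon T\to C(L)$ inductively on basis tensors by
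$$m(\tau)=c_{|\tau|}\,m(\partial\tau).$$
This is a chain map with $m(\tau)\in C(L(|\tau|))$. It is equivariant because $ac_A=c_{aA}a$.

The composite $m\Phi\Delta$ therefore sends $w\otimes\sigma$ into $C(L(|\sigma|^{+s}))$ and vanishes in degrees $>d|\Gamma|$.

*Step 2: preserving fixed subcomplexes.* Put $k=r+2s$. For $x\in X$, let $G(x)$ be the subgroup generated by $\{g:d(x,gx)\le k\}$. Define
$$\rho(B)=\bigcup_{x\in B}G(x)x.$$
This map is order-preserving and $G$-equivariant, so it preserves $L$. It satisfies $B\subset\rho(B)\subset B^{+k|G|}$.

Let $G_\sigma$ be the stabilizer of $\sigma\in L_r$. It preserves $|\sigma|$, so it moves each $x\in|\sigma|^{+s}$ by at most $k$. Thus $G_\sigma\le G(x)$ for all such $x$. Consequently $\Psi=\rho_*m\Phi\Delta$ satisfies
$$\Psi(w\otimes\sigma)\in C\big(K^{G_\sigma}(|\sigma|^{+u})\big),\qquad u=s+k|G|.$$

The right side is an equivariant acyclic carrier, because passing to a face can only shrink the support and enlarge the stabilizer. It also carries the projection $\pi(w\otimes\sigma)=\varepsilon(w)\sigma$. So there is an equivariant homotopy $h$ with this carrier such that
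$$\pi-\Psi=\partial h+h\partial.$$
Put $t=r+2u$. The maps $\pi,\Psi,h$ take values in $C(L_t)$ and send $W\otimes C(S_r)$ into $C(S_t)$. They enlarge supports by at most $u$.

*Step 3: conclusion.* Let $E\to E'$ be either of the maps
$$C^{lf}(L_r,S_r)\to C^{lf}(L_t,S_t),\qquad C(L_r(A),S_r(A))\to C(L_t(A^{+t}),S_t(A^{+t})).$$
By Step 2, the composite $W\otimes_\Gamma E\to W\otimes_\Gamma E'\to\mathbb F\otimes_\Gamma E'$ is zero on $H_q$ for $q>d|\Gamma|$.

The group $\Gamma$ permutes the simplices of $L$ outside $S$ freely. So in both cases $E'$ is a nonnegative complex of free $\mathbb F\Gamma$-modules, and the second arrow is a quasi-isomorphism. Hence the first arrow is zero on $H_q$. This proves (2), and (1) follows by taking the colimit over $r$. ∎

## 4. Proof of Theorem A

With Proposition 3.1 in hand, we can use Borel's cohomological approach to Smith theory; compare [tD, Chapter III]. Assume the action is isometric.

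### The inequalities

Let $N\lhd M\le G$ with $\Gamma=M/N$ of order $p$. The group $\Gamma$ acts trivially on $\mathcal C^M$. By Proposition 3.1 and the Künneth formula, for large $q$ there are natural isomorphisms
$$\bigoplus_{i\le q}H_i(\mathcal C^M)\cong H^\Gamma_q(\mathcal C^M)\cong H^\Gamma_q(\mathcal C^N).\tag{4.1}$$

Let $\tau_{\ge j}E$ be the subcomplex of $E$ consisting of the $j$-cycles and all higher chains. By (4.1), the space
$$H_q^\Gamma(\tau_{\ge j}\mathcal C^M)=\bigoplus_{j\le i\le q}H_i(\mathcal C^M)$$
injects into $H^\Gamma_q(\mathcal C^N)$. This injection factors through $H^\Gamma_q(\tau_{\ge j}\mathcal C^N)$. We may take $W$ of rank one in each degree, so the hyperhomology spectral sequence bounds the dimension of the latter space by $\sum_{i\ge j}\dim H_i(\mathcal C^N)$.

Let $q\to\infty$ and iterate along a composition series of $G$. Together with (2.1), this proves part 1.

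The naturality of (4.1), applied along a composition series, also gives the following lemma.

**Lemma 4.1.** Let a finite $p$-group $G$ act isometrically on spaces $X,X'$ of finite $\operatorname{cdim}_p$. Suppose an equivariant quasi-isomorphism $\mathcal C(K(X))\to\mathcal C(K(X'))$ sends $\mathcal C^H(X)$ into $\mathcal C^H(X')$ for all $H$. Then all these restrictions are quasi-isomorphisms. ∎

### The representation

Let $X$ be a coarse $n$-sphere. If $H_*(\mathcal C^N)$ is one-dimensional, so is the right side of (4.1) for all large $q$, and hence so is $H_*(\mathcal C^M)$. By induction, each $\mathcal C^H$ has homology $\mathbb F$ in a single degree $n(H)\ge0$. The function $n(\cdot)$ is conjugation invariant, and $n(1)=n$.

We use the theorem of Dotzel and Hamrick ([DH]; see [tD, III.5.13]). A nonnegative, conjugation-invariant, order-reversing integer function on the subgroups of a $p$-group has the form $H\mapsto\dim V^H$ for a real representation $V$, provided the following hold for all subgroups $N\lhd P$.

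- **(i)** If $P/N\cong\mathbb Z/p$ with $p$ odd, then $n(N)-n(P)$ is even.
- **(ii)** If $P/N$ is cyclic of order 4 or generalized quaternion, and $M/N$ is its subgroup of order 2, then $n(N)-n(M)$ is divisible by 2 or 4 respectively.
- **(iii)** If $P/N\cong(\mathbb Z/p)^2$ has subgroups $M_0/N,\dots,M_p/N$ of order $p$, then $n(N)-n(P)=\sum_i(n(M_i)-n(P))$.

Put $\Gamma=P/N$. Let $H^*_\Gamma$ be the linear dual of $H_*^\Gamma$; it is a module over $H^*(\Gamma)$. Suppose $N\le M\lhd P$. A $p$-group acts trivially on a one-dimensional $\mathbb F$-space. So $H^*_\Gamma(\mathcal C^M)$ is free of rank one, on a generator of degree $n(M)$. The inclusion $\mathcal C^M\subset\mathcal C^N$ therefore induces multiplication by a class
$$e\in H^{n(N)-n(M)}(\Gamma).$$

Suppose $M/N$ is the unique subgroup of order $p$ in $\Gamma$. Then $S=K^M$ in Proposition 3.1, applied to $P$. So multiplication by $e$ is bijective in high degrees, and $e$ is not nilpotent. In particular $n(M)\le n(N)$, and $n(\cdot)$ is order-reversing by induction on the index.

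Modulo nilpotents, $H^*(\Gamma)$ is polynomial on one generator. The generator has degree 2 for $\mathbb Z/p$ with $p$ odd and for $\mathbb Z/4$, and degree 4 for generalized quaternion groups. This proves (i) and (ii).

If $n(M)=n(N)$, then $e$ is a nonzero scalar, and it describes the map induced by inclusion on homology. By induction,
$$n(H)=n\quad\Longrightarrow\quad H_n(\mathcal C^H)\to HC_n(X)\text{ is an isomorphism.}\tag{4.2}$$

For (iii), we have $S=\bigcup_iK^{M_i}$, with all pairwise intersections equal to $K^P$. Proposition 3.1 gives, for large $q$,
$$H^q_\Gamma(\mathcal C^N/\mathcal C^P)\cong\bigoplus_iH^q_\Gamma(\mathcal C^{M_i}/\mathcal C^P).$$
By the Künneth formula, the $i$-th summand is the degree $q$ part of
$$H^*(M_i/N)\otimes H^*_{P/M_i}(\mathcal C^{M_i}/\mathcal C^P).$$
By the cyclic case, the second factor is a shift of $H^*(\mathbb Z/p)/(e_i)$, where $e_i$ is not nilpotent. Its total dimension is $\deg e_i=n(M_i)-n(P)$. Thus, for large $q$,
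$$\dim H^q_\Gamma(\mathcal C^N/\mathcal C^P)=\sum_i(n(M_i)-n(P)).\tag{4.3}$$

Now let $e$ be the class of the inclusion $\mathcal C^P\subset\mathcal C^N$. By (4.3), the graded pieces of $H^*(\Gamma)/(e)$ have bounded dimension. The ring $H^*(\Gamma)$ is polynomial in two variables, tensored with an exterior algebra when $p$ is odd. So $e$ has nonzero polynomial part, and is not a zero divisor. Since $\dim H^j(\Gamma)=j+1$, the left side of (4.3) equals $\deg e=n(N)-n(P)$. This proves (iii) and Theorem A. ∎

## 5. Proof of Theorem B

Assume that $G$ acts isometrically. Consider systems of vector spaces $Q(r,A)$, covariant in $r\ge0$ and in nonempty bounded $G$-invariant sets $A$.

Call $Q$ *negligible* if for every $r$ there is $r'\ge r$ with the following property. For every $R$ there is $R'$ such that $Q(r,A)\to Q(r',A^{+R'})$ is zero whenever $\operatorname{diam}A\le R$.

Subquotients of negligible systems are negligible. So are extensions: first enlarge $(r,A)$ to kill the image of an element in the quotient, then enlarge again to kill it in the subsystem. Both scales are chosen independently of $R$.

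**Claim.** The system $\tilde H_j(K^G_r(A))$ is negligible for every $j\ge-1$, where $\tilde H_{-1}(\emptyset)=\mathbb F$.

We induct along a composition series of $G$. For the trivial subgroup the assertion is uniform acyclicity. Suppose it holds for $N$, and let $\Gamma=M/N$ have order $p$.

Write $\tilde C$ for augmented chains. The space $H^\Gamma_q(\tilde C(K^N_r(A)))$ has a finite natural filtration whose quotients are subquotients of $W_{q-j}\otimes_\Gamma\tilde H_j(K^N_r(A))$. It is therefore negligible. In the exact sequence
$$H^\Gamma_{q+1}\big(C(K^N_r(A),K^M_r(A))\big)\to H^\Gamma_q\big(\tilde C(K^M_r(A))\big)\to H^\Gamma_q\big(\tilde C(K^N_r(A))\big),$$
the first term is negligible for large $q$, by Proposition 3.1(2). Hence so is the middle term, which equals $\bigoplus_{-1\le j\le q}\tilde H_j(K^M_r(A))$. This proves the claim.

*Tameness.* Apply the claim with $j=-1$ and $r=0$, and call the resulting scale $k_0$. For each $k$ there is $R'$ such that $K^G_{k_0}(A^{+R'})\ne\emptyset$ whenever $\operatorname{diam}A\le k$.

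For $x\in X^G_k$, take $A=Gx$. Then $(Gx)^{+R'}$ meets $X^G_{k_0}$. By invariance, $x$ is within $R'$ of $X^G_{k_0}$. So $Y=X^G_{k_0}$ is a bounded fixed set. The same argument applies to every subgroup.

*Uniform acyclicity of $Y$.* Fix $q$ and $r$. Let $r'$ be supplied by the claim in degree $q$ for the scale $r+2k_0$. Choose a retraction $X^G_{r'}\to Y$ that moves points by at most some constant $c$.

Let $A\subset Y$ have diameter at most $R$, and let $z$ be a reduced $q$-cycle in $K_r(A)$. The map $B\mapsto GB$ shows that $z$ is homologous in $K_{r+2k_0}(GA)$ to a cycle of $K^G_{r+2k_0}(GA)$. That cycle bounds in $K^G_{r'}((GA)^{+R'})$, with $R'$ independent of $A$ and $z$. After applying the retraction, $z$ bounds in
$$K_{r'+2c}\big(Y\cap A^{+(k_0+R'+c)}\big).$$
The scale $r'+2c$ does not depend on $R$, as required. ∎

## 6. Poincaré duality and the proof of Theorem C

In this section $X$ has an integer-valued metric, and its balls of each radius have uniformly bounded cardinality. The definition of a coarse $PD_n$ space below is coarsely invariant, and it extends to all spaces coarsely equivalent to such an $X$.

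### Resolutions

A *module over $X$* is a vector space $M$ with a basis and a uniformly finite-to-one "position" map from the basis to $X$. A linear map is *controlled* if its nonzero matrix entries join basis elements at uniformly bounded distance.

The dual $M^*$ has the same basis, and maps are dualized by transposition. The completion $\hat M=\operatorname{Hom}(M^*,\mathbb F)$ consists of arbitrary formal sums of basis elements. For example, $C_q(K_r)$ is a module over $X$, and its completion is $C_q^{lf}(K_r)$.

For complexes, control is required degree by degree. A complex is *uniformly exact* if for all $j,R$ there is $R'$ such that each $j$-cycle supported in a ball $B(x,R)$ bounds a chain supported in $B(x,R')$.

A *resolution* is a nonnegative controlled complex $C$ with an augmentation $\varepsilon$ equal to 1 on the basis of $C_0$. We require that the positions of this basis be coarsely dense, and that $C$ be uniformly exact for reduced cycles.

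The space $X$ is a **coarse $PD_n$ space** if it has a resolution $C$ that is controlled chain homotopy equivalent to the complex $D$ with $D_j=C_{n-j}^*$. See [KK, §11] and [M1, Definition 4.1].

The next lemma is essentially in [KK].

**Lemma 6.1.** $X$ has a resolution if and only if it is uniformly acyclic. For any resolution $C$, there are augmentation-preserving chain maps $f\colon C\to C(K)$ and $g\colon C(K)\to C$ that are homotopy inverse. The maps and homotopies are controlled on every $C_q$ and every $C_q(K_r)$.

*Proof.* Given $C$, construct the maps and homotopies by induction on degree. Fill cycles in $C$ by uniform exactness, and fill cycles in $C(K)$ by contractibility of $K(B(x,R))$.

A reduced cycle $z$ in $K_r(A)$ is then homologous to $fgz$, and $gz$ bounds near $A$. Applying $f$ to the filling, we fill $z$ near $A$ at a scale depending only on $r$ and the degree. So $X$ is uniformly acyclic.

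Conversely, let $X$ be uniformly acyclic, and start with $C_0=\mathbb F[X]$. Suppose $C_{\le q}$ has been constructed and is uniformly exact below degree $q$. Construct $f$ and $g$ through degree $q$, and $h$ with $1-gf=\partial h+h\partial$ below degree $q$. Choose $r$ with $f(C_q)\subset C_q(K_r)$, and take $r'$ from uniform acyclicity.

Give $C_{q+1}$ one generator with boundary $b-gfb-h\partial b$ for each basis element $b\in C_q$. Give it another generator with boundary $g\partial\sigma$ for each $(q+1)$-simplex $\sigma$ of $K_{r'}$. For a reduced $q$-cycle $z$, the first family fills $z-gfz$ and the second fills $gfz$, with the required uniform bounds. ∎

### Limit spaces

Fix a sequence $(x_i)$ in $X$ and a nonprincipal ultrafilter $\omega$ on $\mathbb N$. The *limit space* $X_\omega$ is the pointed ultralimit of $(X,x_i)$, without rescaling. Its points are the sequences at bounded distance from $(x_i)$, modulo equality $\omega$-almost everywhere.

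The same construction applied to bases gives modules $M_\omega$ over $X_\omega$. Controlled maps pass to the limit, compatibly with duals, and $C_q(K_r(X))_\omega=C_q(K_r(X_\omega))$.

Since $\mathbb F$ is finite and balls are uniformly finite, the following *transfer principle* holds. Within a ball of fixed radius, any finite collection of limit modules and maps is isomorphic to the original collection near $x_i$, for $\omega$-almost all $i$. In particular, limits of resolutions are resolutions, and $\operatorname{cdim}_pX_\omega\le\operatorname{cdim}_pX$.

Taking limits of coefficients gives natural maps $\lambda\colon\hat M\to\hat M_\omega$, and hence a map
$$\lambda\colon HC_*(X)\to HC_*(X_\omega).$$
For a resolution $C$, Lemma 6.1 identifies this with $H_*(\hat C)\to H_*(\hat C_\omega)$.

**Proposition 6.2.** $X$ is a coarse $PD_n$ space if and only if the following hold:

- **(a)** $X$ is uniformly acyclic;
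- **(b)** $\operatorname{cdim}_pX<\infty$;
- **(c)** $X$ is a coarse $n$-sphere, and $\lambda$ is an isomorphism for every limit space.

In that case, for any resolution $C$, every cycle $\mu$ generating $H_n(\hat C)$ has coarsely dense support.

Other homological criteria for coarse Poincaré duality appear in [BO] and [M2].

*Proof.* Suppose $C\simeq D$. Lemma 6.1 gives (a). The composite $C(K_r)\to C\to D\to C\to C(K)$ vanishes above degree $n$, which gives (b).

Since $\hat D_j=\operatorname{Hom}(C_{n-j},\mathbb F)$, the homology of $\hat D$ is spanned by $\varepsilon$ in degree $n$. The same is true in each limit, and $\lambda(\varepsilon)=\varepsilon_\omega$. This gives (c).

Conversely, assume (a)–(c). Take a resolution $C$ and a generating cycle $\mu\in\hat C_n$, viewed as a functional on $D_0$. The dual of $H_j(D_\omega)$ is $H_{n-j}(\hat C_\omega)$. So $H_j(D_\omega)=0$ for $j\ne0$, and $\lambda\mu\colon H_0(D_\omega)\to\mathbb F$ is an isomorphism. We deduce two uniform statements.

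1. There is $R_0$ such that every ball $B(x,R_0)$ supports a cycle $u_x\in D_0$ with $\mu(u_x)=1$.
2. $D$ is uniformly exact, provided that in degree 0 we consider only cycles killed by $\mu$.

If (1) fails, choose $x_i$ for which radius $i$ does not suffice. The corresponding limit contains a finite cycle on which $\lambda\mu$ equals 1. Transferring it back gives a contradiction.

If (2) fails, there are $j$, $R$, and cycles $z_i$ of the stated kind that are supported in $B(x_i,R)$ and do not bound in $B(x_i,i)$. Their limit bounds a finite chain in $D_\omega$. Transferring that chain back gives a contradiction.

Statement (1) shows that $\mu$ has coarsely dense support.

Send a basis element of $C_0$ at position $x$ to $u_x$. By (2), this extends to a controlled chain map $\theta\colon C\to D$ with $\mu\theta=\varepsilon$. Let $E$ be its mapping cone:
$$E_j=D_j\oplus C_{j-1},\qquad\partial(a,c)=(\partial a+\theta c,-\partial c).$$

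The complex $E$ is uniformly exact. Indeed, if $(a,c)$ is a cycle, then $c$ is a reduced cycle; for $j=1$ this uses $\varepsilon(c)=-\mu(\partial a)=0$. Filling $c$ nearby reduces us to the case $c=0$. If $j=0$, subtracting a multiple of $\partial(0,b)$ for a nearby basis element $b\in C_0$ arranges $\mu(a)=0$. Now apply (2).

It remains to contract $E$, which may be unbounded below. Let $\operatorname{cdim}_pX\le d$. Choose $r$ with $f(C_{\le d+1})\subset C(K_r)$, and take the corresponding map $\varphi$. Let $\psi$ equal $g\varphi f$ through degree $d+1$ and zero above. This is an augmentation-preserving controlled chain map that vanishes above degree $d$. By uniform exactness it is controlled homotopic to the identity of $C$.

Transposing this homotopy gives a controlled contraction $\kappa$ of $E$ in all sufficiently negative degrees, where $E=D$. Extend $\kappa$ upward by choosing $\kappa(b)$ to be a nearby filling of the cycle $b-\kappa\partial b$. Thus $E$ is controlled contractible, and $\theta$ is a controlled chain homotopy equivalence. ∎

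### Proof of Theorem C

By Lemma 2.2 we may assume that the action is isometric, keeping the standing assumptions on $X$. By Proposition 6.2, Theorems A and B apply. So the action is tame, and we obtain a representation $V$.

Let $Y=X^H_k$ be a bounded fixed set. It is uniformly acyclic by Theorem B. It has finite $\operatorname{cdim}_p$ by Lemma 2.1. It is a coarse $(\dim V^H)$-sphere by Theorem A. It remains to check the condition on limit spaces.

Let $(x_i)$ be a sequence in $Y$. Since $H$ moves each $x_i$ by at most $k$, it acts isometrically on $X_\omega$, and $(X_\omega)^H_k=Y_\omega$. For $l\ge k$, the inclusion $X^H_l\subset Y^{+R(l)}$ passes to the limit. So $Y_\omega$ is a bounded fixed set for $H$ in $X_\omega$.

The chain map $\lambda$ for $X$ is $H$-equivariant and respects the fixed subcomplexes of all subgroups of $H$. It is a quasi-isomorphism by Proposition 6.2. By Lemma 4.1 and (2.1), $\lambda\colon HC_*(Y)\to HC_*(Y_\omega)$ is an isomorphism. Proposition 6.2 now proves part 1.

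For part 2, let $a\in G$ and $H=\langle a\rangle$. If $a$ is close to the identity, then $\dim V^H=n$.

Conversely, suppose $\dim V^H=n$. By (4.2), a cycle in some $K^H_r$ generates $HC_n(X)$. Its image in $\hat C_n$ is supported in a bounded neighbourhood of $X^H_r$. By Proposition 6.2, $X^H_r$ is coarsely dense. Hence $a$ is close to the identity. ∎

## 7. Proofs of the corollaries

**Corollary 1.** The first statement is Theorem C(2). The group $\mathrm{QI}(\mathbb R^m)$ contains $(\mathbb Z/2)^m$, which embeds in $O(n)$ only if $m\le n$. Conversely, if $m\le n$, then $f\mapsto f\times\mathrm{id}$ is an embedding. ∎

**Corollary 2.** A free $\mathbb F\Lambda$-resolution $C$ of finite type, with $C_0=\mathbb F\Lambda$, is a resolution over the metric space $\Lambda$. Its dual $D$ is equivariantly homotopy equivalent to $C$ twisted by the orientation character. Twisting only rescales basis vectors. So $\Lambda$ is a coarse $PD_n$ space.

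As in [HS, §4], the map $x\mapsto(x^{-1}g(x))_{g\in G}$ takes finitely many values on $\Lambda^G_k$, and its fibres are cosets $\Lambda^Gx$. Thus $\Lambda^G$ represents the bounded fixed set. By Theorem C it is a coarse $PD_r$ space, with $r$ as stated.

Being uniformly acyclic, $\Lambda^G$ has type $FP_\infty$ over $\mathbb F$ by Brown's criterion (see [M2]). Its cohomological dimension is at most $n$. Finally, $H^*(\Lambda^G;\mathbb F\Lambda^G)$ has linear dual $HC_*(\Lambda^G)$, so it is $\mathbb F$ in degree $r$ and zero elsewhere. These facts say that $\Lambda^G$ is a $PD_r$ group over $\mathbb F$. ∎

**Corollary 3.** It suffices to treat a homomorphism $\phi$ from $\mathrm{SAut}(F_m)$. This group contains the group $SW_m$ of signed permutation matrices of determinant one. Let $SN\cong(\mathbb Z/2)^{m-1}$ be the diagonal subgroup of $SW_m$. By [BV, Proposition 3.1], if $Z=SW_m\cap\ker\phi$ is nontrivial, then one of the following holds:

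- $Z=\{\pm I\}$;
- the image of $\phi$ is isomorphic to $SL_m(\mathbb F_2)$;
- $\phi$ is trivial.

Let $E$ be an elementary abelian 2-subgroup of a group acting coarsely on $X$, and let $V$ be its representation from Theorem C. The character of $V$ is $a\mapsto2\dim V^{\langle a\rangle}-n$. Conjugate elements have coarsely equivalent bounded fixed sets, so this character is invariant under the normalizer of $E$. Hence a one-dimensional character can occur in $V$ only if its normalizer orbit has at most $n<m$ elements.

Characters of $SN$ correspond to subsets of $\{1,\dots,m\}$ modulo complementation. The orbit of a nontrivial character under permutations has at least $m$ elements, except for two-element subsets when $m=4$. So $SN\le Z$ if $m\ne4$, and $-I\in Z$ if $m=4$.

For $m=4$, tensor products of two $2\times2$ signed permutation matrices give a subgroup $(\mathbb Z/2)^4\le SW_4/\{\pm I\}$. Corollary 1 therefore excludes $Z=\{\pm I\}$.

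Finally, $SL_m(\mathbb F_2)$ contains a subgroup $(\mathbb Z/2)^{m-1}$ whose normalizer is transitive on its $2^{m-1}-1\ge m$ nontrivial characters. This subgroup must act trivially, so $SL_m(\mathbb F_2)$ is not the image. Thus $\phi$ is trivial. ∎

## 8. Proof of Theorem D

For groups of prime power order, apply Theorem B. Suppose now that $|G|$ is not a prime power.

We construct a self-similar action without fixed points, and then vary its scale. The use of an equivariant map of degree zero goes back to Conner and Floyd [CF].

**Step 1: a map of degree zero.** Let $V$ be the space of functions $G\to\mathbb C$ with sum zero, and let $v=\dim_{\mathbb R}V$. Then $V^G=0$, and $G$ preserves the orientation of the unit sphere $S(V)$.

For each prime $q$ dividing $|G|$, choose a Sylow $q$-subgroup $P_q$, which is proper. Subtract the mean from its characteristic function and normalize. This gives $x_q\in S(V)$ with stabilizer exactly $P_q$.

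The identity of $S(V)$ is equivariantly homotopic to a map that is constant, with value $gx_q$, on small disjoint discs $gD_q$ around the points $gx_q$. As based $P_q$-spaces, both $D_q/\partial D_q$ and $(S(V),x_q)$ are the one-point compactification of $T_{x_q}S(V)$. This representation contains the fixed line $\mathbb R\,ix_q$. So there are based $P_q$-maps $D_q/\partial D_q\to S(V)$ of any degree $a_q$.

Inserting these maps equivariantly gives a self-map of degree $1+\sum_qa_q[G:P_q]$. The indices have greatest common divisor one, so we can make this degree zero. Equivariant approximation gives a smooth $G$-map $f\colon S(V)\to S(V)$ of degree zero.

**Step 2: an embedding that factors through a ball.** Put $\nu=2v$, and define
$$M=\{(x,y)\in V\times V:\tfrac12\le|x|\le2,\ |y|\le1\},\qquad J(x,y)=\big(f(x/|x|)+y/4,\ x/4\big).$$
The map $J$ is an equivariant open embedding of $(V\setminus0)\times V$ into $V\times V$. It sends $M$ into $U=\operatorname{int}M$. There are no $G$-fixed points in $M$.

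Let $\Sigma=S(V)\times0$. The embedding $J|_\Sigma$ is null-homotopic in $U$, because $\deg f=0$. Homotopic embeddings of a closed $k$-manifold in a manifold of dimension at least $2k+2$ are isotopic, by Whitney's theorem. Here $k=v-1$. By isotopy extension, $J(\Sigma)$ lies in the interior of a smooth closed $\nu$-ball in $U$.

The set $M$ can be shrunk into any neighbourhood of $\Sigma$ by a diffeomorphism supported in a slightly larger copy of $M$. Transport this diffeomorphism by $J$, and pull the ball back along it. We obtain a smooth closed ball $B\subset U$ with $J(M)\subset\operatorname{int}B$.

Put $h=J^2|_M$. It is equivariant and orientation-preserving, and it maps $M$ into $\operatorname{int}B$.

**Step 3: a self-similar action on $\mathbb R^\nu$.** Identify $B$ with the unit ball of $\mathbb R^\nu$. By the disc theorem [Hi, Chapter 8, §3], there is a smooth isotopy $\psi_s$ of $\mathbb R^\nu$, compactly supported in $\operatorname{int}B$, with $\psi_0=\mathrm{id}$ and $\psi_1(h(z))=z/2$ for $z\in B$.

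Put $E(z)=2\psi_1(z)$. Then $Eh=\mathrm{id}$ on $B$, $E(B)=2B$, and $E(z)=2z$ for $|z|\ge1$. The open embeddings $\iota_j=E^{j+1}h\colon U\to\mathbb R^\nu$ satisfy
$$\iota_{j+1}h=\iota_j,\qquad E\iota_j=\iota_{j+1},\qquad\iota_j(U)\supset2^jB.$$
Hence the formula $\alpha_g\iota_j=\iota_jg$ defines a smooth action $\alpha$ on all of $\mathbb R^\nu$. It has no $G$-fixed point, and it commutes with $E$. In particular, $\alpha_g(2z)=2\alpha_g(z)$ for large $|z|$.

**Step 4: varying the scale.** For $t\in[1,2]$ put
$$\beta_g(\cdot,t)=\psi_{2-t}\,\alpha_g\,\psi_{2-t}^{-1}.$$
Because $\alpha$ commutes with $E$, we have $\beta_g(2z,2)=2\beta_g(z,1)$. So the rule $\beta_g(2z,2t)=2\beta_g(z,t)$ extends $\beta$ continuously to all $t\ge1$. For each $t$, it is an action.

On $\mathbb R^\nu\times[1,2]$ the map $\beta_g$ is smooth. For large $|z|$ it equals $\alpha_g(z)$, which commutes with doubling. By compactness, its first derivatives are bounded. Since there are no fixed points, compactness also gives $c,C>0$ with
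$$c(|z|+t)\le\max_g|\beta_g(z,t)-z|\le C(|z|+t).\tag{8.1}$$
Both estimates are invariant under doubling $(z,t)$. So $\beta_g$ is Lipschitz, and (8.1) holds, on all of $\mathbb R^\nu\times[1,\infty)$.

Choose a Lipschitz function $\ell\colon\mathbb R\to[1,\infty)$ that takes each positive integer value on arbitrarily long intervals. Then
$$g(z,y)=\big(\beta_g(z,\ell(y)),\,y\big)$$
is an action on $X=\mathbb R^{\nu+1}$ by Lipschitz maps, and hence by bi-Lipschitz homeomorphisms.

Given $k_0$, choose an integer $j$ with $cj>k_0$. Let $y$ run through the midpoints of longer and longer intervals on which $\ell=j$. By (8.1), the points $(0,y)$ lie in $X^G_{Cj}$ and are arbitrarily far from $X^G_{k_0}$. So $X^G_{bd}$ does not exist. ∎

## 9. Two examples

Both examples use a consequence of the coarse Mayer–Vietoris sequence: attaching a ray at one point to a geodesic space with zero coarse homology produces a coarse 1-sphere.

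**Tameness does not follow from the other hypotheses of [HS].** With $\ell$ as above, give
$$\{(z,y)\in\mathbb C\times\mathbb R:|z|=\ell(y)\}\times[0,\infty)$$
its path metric, and let $\mathbb Z/p$ rotate $z$. This space has zero coarse homology, because it is a product with a ray. Attach a fixed ray by joining its endpoint to each point of one orbit.

The result is a proper geodesic coarse 1-sphere of finite asymptotic dimension. Displacement on the product is comparable to $\ell(y)$, so the action is not tame. Theorem A nevertheless applies.

**The dimension hypothesis in Theorem A cannot be deleted.** Let $\zeta$ be a primitive $p$-th root of unity, and let $\Lambda=\mathbb Z[\zeta]\wr\mathbb Z$. The bar resolution identifies $HC_*(\Lambda)$ with $H_*(\Lambda;\mathbb F^\Lambda)$.

The base group of $\Lambda$ is an increasing union of groups $\mathbb Z^k$ with $k\to\infty$. The module $\mathbb F^\Lambda$ is coinduced over each of them, so
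$$H_q(\mathbb Z^k;\mathbb F^\Lambda)\cong H^{k-q}(\mathbb Z^k;\mathbb F^\Lambda)=0\qquad(k>q).$$
Taking the colimit and applying the Hochschild–Serre spectral sequence gives $HC_*(\Lambda)=0$.

Let $\mathbb Z/p$ multiply the base group by $\zeta$. The fixed subgroup is $\mathbb Z$, and it represents the bounded fixed set, as in the proof of Corollary 2. Take the Cayley graph for an invariant finite generating set, and attach a fixed ray at the identity.

This is a proper geodesic coarse 1-sphere with a tame isometric action. Its bounded fixed set is a union of three rays, which has $HC_1=\mathbb F^2$.
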